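# WHICH C\*-ALGEBRAS COME FROM SEMIGROUPOIDS?

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification:* Primary 46L05; secondary 18B40, 22A22.

> Exel proved that the C\*-algebra of a row-finite higher-rank graph without sources is a semigroupoid C\*-algebra. We show that for every finitely aligned higher-rank graph $\Lambda$, and every $n\ge2$, there is a semigroupoid containing $\Lambda$ whose C\*-algebra is $M_n(C^*(\Lambda))$. For $n=1$ there may be no semigroupoid at all with this C\*-algebra. We also realize, up to isomorphism, the C\*-algebra of every ample groupoid with compact unit space whose orbits have at least four points. The number four is optimal, and eight points suffice without compactness. Finally we determine, up to Morita equivalence, all $\sigma$-unital semigroupoid C\*-algebras.

## 1. Introduction

In [5] Exel attached a C\*-algebra $\mathcal O(\Gamma)$ to every semigroupoid $\Gamma$. He showed that the Exel–Laca algebras arise in this way, and that
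$$\mathcal O(\Lambda)\cong C^*(\Lambda)$$
when $\Lambda$ is a row-finite higher-rank graph without sources [5: 8.7]. He left open the comparison for finitely aligned graphs. Bédos, Kaliszewski, Quigg and Spielberg [1: Section 3] found that the natural map $\mathcal O(\Lambda)\to C^*(\Lambda)$ may then fail to be injective, and they work with an additional relation.

We shall keep Exel's definition and allow the semigroupoid to change. Call a C\*-algebra a *semigroupoid algebra* if it is isomorphic to some $\mathcal O(\Gamma)$. Our purpose is to find out how far this class extends.

The first result, Theorem (4.2), removes both hypotheses from Exel's theorem at the cost of one matrix amplification. For every finitely aligned $k$-graph $\Lambda$ and every $n\ge2$ there is a semigroupoid $\Gamma\supseteq\Lambda$ with
$$\mathcal O(\Gamma)\cong M_n(C^*(\Lambda)).$$
The cost cannot be avoided. In (7.2) we exhibit a finitely aligned $5$-graph whose C\*-algebra is not a semigroupoid algebra, even abstractly.

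The obstruction comes from representations of small dimension. Theorem (5.4) says that the full C\*-algebra of an ample groupoid is itself a semigroupoid algebra if all orbits have at least eight points, or at least four when the unit space is compact. By (6.1), four cannot be replaced by three. The theorem applies to higher-rank graphs which are not finitely aligned, and it implies that every simple C\*-algebra of an ample groupoid is a semigroupoid algebra.

The semigroupoids used so far are countable and consist of monic elements. Without these restrictions one obtains much more. If $A$ is the complexification of any unital real C\*-algebra, then $M_7(A)$ is a semigroupoid algebra (8.2). This leads to a complete answer up to Morita equivalence in the $\sigma$-unital case (8.3): one gets exactly the complexifications of real C\*-algebras with a countable approximate unit of projections.

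The closest earlier results we know are the following. Donsig, Gensler, King, Milan and Wdowinski [3] realize the tight C\*-algebra of any countable inverse semigroup by a left cancellative category. Their realization is up to Morita equivalence, and it uses the algebra of [1], with the additional relation. Katsura, Sims and Tomforde [9] prove that an AF-algebra without finite-dimensional quotients is isomorphic to an Exel–Laca algebra.

We also borrow several ideas. The transpositions in Section 5 are familiar from topological full groups [11]. Recovering an algebra from its $3\times3$ matrix geometry goes back to von Neumann and Dye [4], and Section 8 relies on Gleason's theorem [8]. The real structure of groupoid algebras was used as an obstruction by Buss and Sims [2].

All of our constructions use springs, which vanish in $\mathcal O(\Gamma)$ but control its relations. We do not know whether the constants seven and eight are optimal, or whether an example like (7.2) exists in rank two, three or four.

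## 2. Semigroupoids and springs

We begin by recalling the definitions from [5]. A *semigroupoid* is a set $\Gamma$ with a partially defined product subject to the following rule. If $fg$ and $gh$ are both defined, or $(fg)h$ is defined, or $f(gh)$ is defined, then all of these are defined and $(fg)h=f(gh)$.

Write $\Gamma^f=\{g: fg\text{ is defined}\}$. The element $f$ is a *spring* if $\Gamma^f=\varnothing$, and it is *monic* if $fg=fh$ implies $g=h$. The *multiples* of $f$ are $f$ and the products $fg$. Two elements *intersect* if they have a common multiple. A *covering* of $Y\subseteq\Gamma$ is a set $H\subseteq Y$ such that each element of $Y$ intersects an element of $H$.

**2.1. Definition.** A *representation* of $\Gamma$ in a unital C\*-algebra is a family of partial isometries $S_f$ such that the projections $Q_f=S_f^*S_f$ and $P_f=S_fS_f^*$ all commute, and

(i) $S_fS_g=S_{fg}$ and $P_g\le Q_f$, if $fg$ is defined;

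(ii) $S_fS_g=0$, if $fg$ is not defined;

(iii) $P_fP_g=0$, if $f$ and $g$ do not intersect.

It is *tight* if
$$\bigvee_{h\in H}P_h=\prod_{f\in F}Q_f\prod_{g\in G}(1-Q_g)\tag{2.1.1}$$
whenever $F,G\subseteq\Gamma$ are finite and $H$ is a finite covering of $\Gamma^{F,G}=\bigcap_{f\in F}\Gamma^f\setminus\bigcup_{g\in G}\Gamma^g$. The C\*-algebra generated by the universal tight representation is $\mathcal O(\Gamma)$.

The next construction lets us prescribe which elements intersect and which sets are coverings.

**2.2. Definition.** An *action* of a semigroupoid $\mathcal C$ on a set $X$ assigns to each $f\in\mathcal C$ a map $x\mapsto fx$ from a nonempty set $s(f)\subseteq X$ onto a set $r(f)\subseteq X$. If $fg$ is defined we require $r(g)\subseteq s(f)$, $s(fg)=s(g)$ and $(fg)x=f(gx)$. Otherwise we require $r(g)\cap s(f)=\varnothing$. We then put
$$\Gamma(\mathcal C,X)=\mathcal C\sqcup(X\times\mathbb N),$$
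with the additional products $f(x,n)=(fx,n)$, for $x\in s(f)$.

This is a semigroupoid whose springs are the elements of $X\times\mathbb N$.

**2.3. Proposition.** *The tight representations of $\Gamma(\mathcal C,X)$ are the extensions by zero of those families of partial isometries $(S_f)_{f\in\mathcal C}$ which have commuting initial and final projections and satisfy (2.1.i–ii) and the following:*

(a) *$P_fP_g=0$, if $r(f)\cap r(g)=\varnothing$;*

(b) *(2.1.1) holds for all finite $F,G,H\subseteq\mathcal C$ such that $\bigcup_{h\in H}r(h)$ equals*
$$V=X\cap\bigcap_{f\in F}s(f)\setminus\bigcup_{g\in G}s(g).$$

*Proof.* Tight representations kill springs [5: 5.1]. For a family vanishing on springs, a spring in $F$ turns (2.1.1) into $0=0$, and a spring in $G$ may be deleted.

Put $r(x,n)=\{x\}$. Two elements of $\mathcal C$ intersect precisely when their ranges meet, since a common point $x$ gives the common multiple $(x,0)$. Moreover $\Gamma^{F,G}=\{h:r(h)\subseteq V\}$.

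If $H$ is a finite covering of this set and $x\in V$, choose $n$ with $(x,n)\notin H$. This spring is its own only multiple, so $x\in r(h)$ for some $h\in H\cap\mathcal C$. Conversely, if $V=\bigcup_{h\in H}r(h)$ with $H\subseteq\mathcal C$, then $H$ is a covering. $\square$

We shall use the following special cases of (b) constantly:
$$\begin{aligned}
Q_f&=Q_g&&\text{if } s(f)=s(g),\\
Q_fQ_g&=0&&\text{if } s(f)\cap s(g)=\varnothing,\\
Q_f&=\textstyle\bigvee_{h\in H}P_h&&\text{if } s(f)=\textstyle\bigcup_{h\in H}r(h).
\end{aligned}\tag{2.4}$$
Note also that if $f^2=f$, then $S_f$ is an idempotent partial isometry, so $S_f=Q_f$.

## 3. Ample groupoids

By an *ample groupoid* we mean a second countable étale groupoid $\mathcal G$ whose unit space $X$ is locally compact, Hausdorff and totally disconnected. The groupoid itself need not be Hausdorff. A *slice* is a compact open bisection, and there are countably many slices.

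Homomorphisms out of the full algebra $C^*(\mathcal G)$ correspond, through $1_b\mapsto T_b$, to families indexed by the slices such that
$$T_aT_b=T_{ab},\qquad T_{b^{-1}}=T_b^*,\qquad T_{E\cup E'}=T_E+T_{E'},$$
the last for disjoint compact open $E,E'\subseteq X$. This is the ample case of the crossed product description in [6: 9.9].

Let $\mathcal R_n$ be the full equivalence relation on $n$ points, so that $C^*(\mathcal G\times\mathcal R_n)=M_n(C^*(\mathcal G))$. We write $b_{ij}=b\times\{(i,j)\}$.

**3.1. Definition.** A set $\mathcal C$ of nonempty slices is *admissible* if, for all $f,g\in\mathcal C$, the set $r(g)$ is either contained in $s(f)$ or disjoint from it.

Adding all nonempty products preserves admissibility, and we always do so tacitly. Then $\mathcal C$ is a semigroupoid acting on a countable dense invariant set $X_0\subseteq X$. The semigroupoid $\Gamma(\mathcal C)=\Gamma(\mathcal C,X_0)$ is countable, and its elements are monic.

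Clopen sets which agree on $X_0$ are equal. So by (2.3) the functions $1_f$ form a tight representation in $C^*(\mathcal G)$, or in its unitization if $X$ is not compact. We obtain a homomorphism
$$\Phi:\mathcal O(\Gamma(\mathcal C))\to C^*(\mathcal G),\qquad\Phi(S_f)=1_f .$$
The next two lemmas will help us construct a left inverse.

**3.2. Lemma.** *Let $V=s(f)$, with $f\in\mathcal C$. Let $\mathcal F\subseteq\mathcal C$ be a family whose ranges have union $V$. Suppose that, for each $h\in\mathcal F$, the set $V\setminus r(h)$ is a union of ranges of members of $\mathcal F$. Then there is a homomorphism $\pi$ on $C^*(1_{r(h)}:h\in\mathcal F)$ with $\pi(1_{r(h)})=P_h$ and $\pi(1_V)=Q_f$.*

*Proof.* By compactness and (2.4), the commutative algebra generated by the $P_h$ has unit $Q_f$. Let $\chi$ be one of its characters. For the same reasons, the sets $r(h)$ with $\chi(P_h)=0$ do not cover $V$. Pick $x\in V$ outside all of them.

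If $x\in r(h)$, then $\chi(P_h)=1$. If $x\notin r(h)$, then $x$ lies in some $r(h')$ disjoint from $r(h)$, so $\chi(P_h)=0$. Thus every character is given by a point. Hence the norm of a polynomial in the $P_h$ is at most the norm of the same polynomial in the $1_{r(h)}$. $\square$

**3.3. Lemma.** *Let $U\subseteq X$ be open and let $\psi:C^*(\mathcal G|_U)\to B$ be a homomorphism. Let $t_j$ be slices with ranges in $U$, whose sources partition $X$. Let $T_j\in B$ be partial isometries with mutually orthogonal initial projections, such that*
$$T_jT_j^*=\psi(1_{r(t_j)}),\qquad T_j\psi(1_E)=\psi(1_{t_jE}),$$
*for all compact open $E\subseteq U\cap s(t_j)$. Then $\psi$ extends to a homomorphism $\Psi$ on $C^*(\mathcal G)$ with $\Psi(1_{t_j})=T_j$.*

*Proof.* Since $T_jT_l^*=\delta_{jl}\psi(1_{r(t_j)})$, the finite sums
$$\Psi(1_b)=\sum_{i,j}T_i^*\,\psi(1_{t_ibt_j^{-1}})\,T_j$$
define a homomorphism. For $E$ as in the statement, $T_j\psi(1_E)$ has initial projection $\psi(1_E)$, so $T_j^*\psi(1_{t_jE})=\psi(1_E)$. It follows that $\Psi(1_b)=\psi(1_{bt_j^{-1}})T_j$ when $r(b)\subseteq U$ and $s(b)\subseteq s(t_j)$. This equals $T_j$ if $b=t_j$, and it equals $\psi(1_b)$ if $s(b)\subseteq U$. $\square$

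An *$m$-tower* is an $m$-tuple of slices with a common source and pairwise disjoint ranges. These ranges are its *levels*. The following is the usual greedy argument.

**3.4. Lemma.** *Given finitely many $m$-towers, one may restrict each to a compact open subset of its source so that all levels become pairwise disjoint, without changing the set of orbits which meet some tower.*

*Proof.* Treat the towers in order. Remove from the source of the current tower the points which one of its slices carries into a level already retained. The orbit of a removed point meets an earlier tower. $\square$

## 4. Higher-rank graphs

Let $(\Lambda,d)$ be a $k$-graph [10], countable as usual. Let $\Lambda^{\min}(\lambda,\mu)$ consist of the pairs $(\alpha,\beta)$ such that $\lambda\alpha=\mu\beta$ has degree $d(\lambda)\vee d(\mu)$. We assume that $\Lambda$ is *finitely aligned*, meaning that these sets are finite. Then $C^*(\Lambda)$ is universal for partial isometries satisfying the following relations [12: 2.5].

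(CK1) The $s_v$, for vertices $v$, are mutually orthogonal projections.

(CK2) $s_\lambda s_\mu=s_{\lambda\mu}$, when $s(\lambda)=r(\mu)$.

(CK3) $s_\lambda^*s_\mu=\sum_{(\alpha,\beta)\in\Lambda^{\min}(\lambda,\mu)}s_\alpha s_\beta^*$.

(CK4) $\prod_{\lambda\in H}(s_v-s_\lambda s_\lambda^*)=0$, for every finite covering $H$ of $v\Lambda$.

By [7] one has $C^*(\Lambda)=C^*(\mathcal G_\Lambda)$, where $\mathcal G_\Lambda$ is an ample groupoid over the boundary path space $\partial\Lambda$. The generator $s_\lambda$ is the indicator function of a nonempty slice $[\lambda]$ from $Z(s(\lambda))$ onto the set $Z(\lambda)$ of boundary paths beginning with $\lambda$. The sets $Z(\lambda)$ separate points, and the slices $[\nu][\mu]^{-1}$ cover $\mathcal G_\Lambda$.

**4.1. Lemma.** *Let $K_1,K_2,\dots$ be compact sets of units in an ample groupoid, all of whose points have infinite orbits. Then there are pairwise disjoint compact open sets of units $U_m$ such that every orbit meeting $K_m$ meets $U_m$.*

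*Proof.* Suppose that $U_1,\dots,U_{m-1}$ have been chosen so that each infinite orbit has infinitely many points outside their union. Cover $K_m$ by the sources of finitely many $2$-towers with levels outside that union. Apply (3.4), and let $U_m$ be the union of the first levels. Each orbit has as many points in the second levels as in $U_m$, so the induction may continue. $\square$

**4.2. Theorem.** *Let $\Lambda$ be a finitely aligned $k$-graph and let $n\ge2$. Then there is a countable semigroupoid $\Gamma$ containing $\Lambda$, all of whose elements are monic, and an isomorphism*
$$\mathcal O(\Gamma)\cong M_n(C^*(\Lambda))$$
*carrying $S_\lambda$ to $s_\lambda\otimes e_{11}$, for every $\lambda\in\Lambda$.*

*Proof.* Enumerate the edges of $\Lambda$. Call a vertex *thin* if it is the source of finitely many edges, and *thick* otherwise.

For a thin vertex $v$, let $A_v$ be the finite set of paths $\alpha$ occurring in a pair $(\alpha,\beta)\in\Lambda^{\min}(e,f)$, where $e$ is an edge with source $v$ and $f$ is an earlier edge. The sets $Z(\alpha)$, for $\alpha\in A_v$, generate a finite partition of $Z(v)$, whose members we call *cells*. For a thick vertex we regard $Z(v)$ as a single cell.

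A thick vertex $v$ is the source of infinitely many edges of one colour, so all points of $Z(v)$ have infinite orbits. List as $K_1,K_2,\dots$ the nonempty compact open subsets of these sets $Z(v)$, and take $U_m$ from (4.1). By compactness, $K_m$ is a finite union of sets $\nu D$, where $D\subseteq Z(s(\nu))$ is nonempty, compact and open, and
$$W=\mu D\subseteq U_m$$
for some path $\mu$ with $s(\mu)=s(\nu)$. After subdividing, any two of the sets $W$ are equal or disjoint, and each lies in a cell.

In $\mathcal G_\Lambda\times\mathcal R_n$ let $\mathcal C$ be generated by the slices
$$[\lambda]_{11},\qquad C_{12},\qquad W_{22},\qquad([\mu]^{-1}W)_{12},\qquad Z(v)_{1j}\quad(j\ge3).$$
Here $C$ runs over the cells, and $(\mu,W)$ over the pairs just chosen. Every range is either contained in some $Z(v)\times\{1\}$ or equal to some $W\times\{2\}$, so $\mathcal C$ is admissible. Put $\Gamma=\Gamma(\mathcal C)$ and identify $\lambda$ with $[\lambda]_{11}$.

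The map $\Phi$ is onto, since its range contains all $s_\lambda\otimes e_{11}$ and $s_v\otimes e_{1j}$. By construction we also have:

(4.2.1) *Let $K\subseteq Z(v)$ be compact and open. If $v$ is thick, or $K$ is a union of cells, then $K\times\{1\}$ is a finite union of ranges of elements of $\mathcal C$.*

We claim that the $S_\lambda$ satisfy (CK1)–(CK4). All but (CK3) are immediate from (2.3) and (2.4), as is (CK3) when $\lambda=\mu$ or one of the paths is a vertex.

Let $e$ be an edge and $f$ an earlier one. Let $K$ be the complement in $Z(s(e))$ of the disjoint sets $Z(\alpha)$, for $(\alpha,\beta)\in\Lambda^{\min}(e,f)$. By (4.2.1), $K\times\{1\}=\bigcup_ir(h_i)$, and so
$$S_{s(e)}=\sum_\alpha P_\alpha+\bigvee_iP_{h_i}.$$
Since $eK$ misses $Z(f)$, we have $S_f^*S_eS_{h_i}=0$. Therefore
$$S_f^*S_e=\sum_\alpha S_f^*S_eS_\alpha S_\alpha^*=\sum_{(\alpha,\beta)}S_\beta S_\alpha^*,$$
which proves (CK3) for edges.

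The general case follows by induction on the sum of the lengths (compare [12: Appendix C]). Taking adjoints if necessary, write $\lambda=\lambda'\lambda''$ with both factors of positive length. Then
$$S_\lambda^*S_\mu=\sum_{(\alpha,\beta)\in\Lambda^{\min}(\lambda',\mu)}\ \sum_{(\gamma,\delta)\in\Lambda^{\min}(\lambda'',\alpha)}S_\gamma S_{\beta\delta}^*,$$
because $\alpha$ is no longer than $\mu$. By unique factorization, $(\gamma,\beta\delta)$ runs exactly once through $\Lambda^{\min}(\lambda,\mu)$. This proves the claim and gives a homomorphism $\psi:C^*(\Lambda)\to\mathcal O(\Gamma)$.

Now apply (3.2) to $Z(v)\times\{1\}$. If $v$ is thin, use the slices $C_{12}$ with $C\subseteq Z(v)$, together with the paths in $A_v$. If $v$ is thick, use all elements of $\mathcal C$ with range in $Z(v)\times\{1\}$. The hypothesis holds by (4.2.1). In both cases the resulting homomorphism agrees with $\psi$ on a generating family of functions $1_{Z(\lambda)}$, and hence everywhere. Writing $g=([\mu]^{-1}W)_{12}$, we obtain
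$$P_{C_{12}}=\psi(1_C),\qquad P_{\nu g}=\psi(1_{\nu D}).$$
The second identity gives $P_g=\psi(1_D)$.

By (3.3), applied to the $C_{12}$ and the $Z(v)_{1j}$ with $j\neq2$, the map $\psi$ extends to a homomorphism $\Psi$ on $M_n(C^*(\Lambda))$. It satisfies $\Psi(1_h)=S_h$ for these slices and for all paths.

It remains to check $W_{22}$ and $g$. If $W\subseteq C$ and $T=S_{C_{12}}$, then $TS_{W_{22}}=S_\mu S_g$, and this element has final projection $\psi(1_W)$. Hence
$$S_{W_{22}}=T^*\psi(1_W)T=\Psi(1_{W_{22}}),\qquad S_g=S_\mu^*TS_{W_{22}}=\Psi(1_g).$$
Thus $\Psi\Phi$ is the identity. $\square$

As in [5], the degree map is not needed to build $\Gamma$. Edges and minimal common extensions are determined by the category, and so is the groupoid [13].

## 5. Groupoids without small orbits

In this section we replace paths by transpositions. For compact open sets of units write $A\precsim B$ if some slice has source $A$ and range contained in $B$.

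**5.1. Definition.** An indexed family $\{Y_\alpha\}$ of nonempty compact open sets of units is *directed* if every orbit which meets both $Y_\alpha$ and $Y_\beta$ also meets some $Y_\gamma$ with $Y_\gamma\precsim Y_\alpha$ and $Y_\gamma\precsim Y_\beta$.

Suppose that $U\subseteq X$ is open and that $\mathcal G|_U=\mathcal H\times\mathcal R_4$, with indices $0,1,2,3$. Suppose also that $\{Y_\alpha\}$ is a directed partition of the unit space of $\mathcal H$. Put $Z_\alpha=Y_\alpha\times\{1,2,3\}$. The following slices will be called *basic*.

- The sets $Y_\alpha\times\{0\}$ and the slices $\iota_\alpha=(Y_\alpha)_{10}$.
- The *transpositions*
$$\tau_b=b\cup b^{-1}\cup\big(Z_\alpha\setminus(s(b)\cup r(b))\big),$$
where $b$ is a slice, possibly empty, whose source and range are disjoint subsets of $Z_\alpha$.
- The slices $\hat e=e_{11}\cup e_{22}\cup e_{33}$, where $e$ is a slice of $\mathcal H$ with $s(e)=Y_\gamma$ and $r(e)\subseteq Y_\alpha$. In this situation we write $e:\gamma\to\alpha$.

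The basic slices form an admissible set.

**5.2. Proposition.** *Let $\mathcal C$ be an admissible set containing the basic slices. Then there is a homomorphism $\psi:C^*(\mathcal G|_U)\to\mathcal O(\Gamma(\mathcal C))$ such that*

(i) *$\psi(1_f)=S_f$, for every basic slice $f$;*

(ii) *$\Phi(\psi(1_b))=1_b$, for every slice $b$ of $\mathcal G|_U$;*

(iii) *$P_t=\psi(1_{r(t)})$, whenever $t\in\mathcal C$ and $r(t)\subseteq Y_\alpha\times\{1\}$.*

*Proof.* **Step 1: the unit space.** A *section* of $Z_\alpha$ is a slice $u\iota_\alpha$, where $u$ is a product of transpositions. We say that it contains or misses a set when its range does. The three sets $Y_\alpha\times\{i\}$ are ranges of sections. So any two points are missed by some section, and so is the range of any section. We claim the following.

(5.2.1) *If a closed set $E\subseteq Z_\alpha$ is missed by a section, then every $z\in Z_\alpha\setminus E$ is contained in a section which misses $E$.*

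Indeed, let $h$ miss $E$, and suppose that $z\notin r(h)$. The orbit of $z$ meets $r(h)$. So there is a slice $b$ with $z\in s(b)\subseteq Z_\alpha\setminus(E\cup r(h))$ and $r(b)\subseteq r(h)$, and $\tau_bh$ is the required section.

It follows that sections separate points and satisfy the hypothesis of (3.2). Putting the resulting maps together, we get a homomorphism $\pi$ on $C_0(Z)$, where $Z=\bigcup Z_\alpha$. Write $\pi(E)$ for $\pi(1_E)$. By (5.2.1) and (2.4),
$$P_t=\pi(r(t))\tag{5.2.2}$$
for every $t\in\mathcal C$ whose range lies in $Z_\alpha$ and is missed by a section.

Let $f$ be a transposition or a slice $\hat e$. Then
$$S_f\pi(E)S_f^*=\pi(fEf^{-1}).\tag{5.2.3}$$
It suffices to check this when $E$ is the range of a section $h$ of $s(f)$. Since $\hat e\tau_b=\tau_{\hat eb\hat e^{-1}}\hat e$, the range of $fh$ lies in the range of a section in either case, so (5.2.2) applies.

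**Step 2: transpositions act locally.** We show that
$$S_{\tau_b}\pi(E)=\pi(E)\tag{5.2.4}$$
for compact open $E\subseteq Z_\alpha\setminus(s(b)\cup r(b))$.

Fix $z\in E$. By (5.2.1), for each $g\in b$ some section contains $z$ and misses $s(g)$ and $r(g)$. Hence $b$ is a finite disjoint union of slices $b_i$ for which there are sections $h_i$ containing $z$ with $\tau_{b_i}h_i=h_i$. Then $S_{\tau_{b_i}}P_{h_i}=P_{h_i}$. Since $\tau_b=\prod\tau_{b_i}$, identity (5.2.4) holds for the neighbourhood $\bigcap r(h_i)$ of $z$. Compactness of $E$ finishes the argument.

**Step 3: a single $Z_\alpha$.** For a slice $b$ with disjoint source and range in $Z_\alpha$, put $N(b)=S_{\tau_b}\pi(s(b))$. By (5.2.3) and (5.2.4),
$$N(b)^*=N(b^{-1}),\qquad N(b)\pi(E)=N(bE).$$
If $s(b)$, $r(b)=s(c)$ and $r(c)$ are pairwise disjoint, then $\tau_{cb}=\tau_c\tau_b\tau_c$. Using (5.2.4) again we get
$$N(cb)=N(c)N(b).\tag{5.2.5}$$
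Consequently $N(a_{ij})N(b_{jl})=N((ab)_{il})$ for all slices $a,b$ of $\mathcal H|_{Y_\alpha}$ and distinct $i,j,l$. In particular the elements $\varepsilon_{ij}=N((Y_\alpha)_{ij})$, for $i\ne j$, and $\varepsilon_{ii}=\pi(Y_\alpha\times\{i\})$ are matrix units.

For $i\ne j$ consider $T_b=\varepsilon_{1i}N(b_{ij})\varepsilon_{j1}$. It does not change when $i$ or $j$ is replaced by the third index, so it is independent of $(i,j)$. Therefore $T_aT_b=T_{ab}$, $T_b^*=T_{b^{-1}}$ and $T_E=\pi(E\times\{1\})$. We obtain a homomorphism $\psi_\alpha$ on $C^*(\mathcal G|_{Z_\alpha})$, agreeing with $\pi$ on $C(Z_\alpha)$, with
$$\psi_\alpha(1_{b_{ij}})=\varepsilon_{i1}T_b\varepsilon_{1j}.$$

We have $\psi_\alpha(1_b)=N(b)$ whenever $N(b)$ is defined. By additivity it is enough to take $b=a_{ij}$. The case $i\neq j$ is clear, and the case $i=j$ follows from (5.2.5), since $a_{ii}=a_{il}\,s(a)_{li}$. Together with (5.2.4), this gives $\psi_\alpha(1_{\tau_b})=S_{\tau_b}$.

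**Step 4: gluing.** For $e,e':\gamma\to\alpha$ and slices $a$ of $\mathcal G|_{Z_\gamma}$ we have
$$S_{\hat e}\psi_\gamma(1_a)S_{\hat e}^*=\psi_\alpha(1_{\hat ea\hat e^{-1}}),\qquad S_{\hat e'}=\psi_\alpha(1_{\hat e'\hat e^{-1}})S_{\hat e}.\tag{5.2.6}$$
The first identity holds for sets of units and for transpositions, and these generate. For the second, let $h=(Y_\gamma)_{i0}$, take $j\ne i$, and put $u=\tau_{(Y_\alpha)_{ij}}\tau_{(e'e^{-1})_{ji}}$. Then $\hat e'h=u\hat eh$, and $u$ agrees with $\hat e'\hat e^{-1}$ on $r(\hat eh)$. So the identity holds after multiplication on the right by $P_h$, and we sum over $i=1,2,3$.

A *word* is a product $w$ of *letters* $\psi_\alpha(1_a)$, $S_{\hat e}$ and $S_{\hat e}^*$. Let $|w|$ be the corresponding product of slices. By (5.2.3), $w$ is a partial isometry from $\pi(s(|w|))$ to $\pi(r(|w|))$. We claim that $w=\pi(|w|)$ whenever $|w|$ consists of units.

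Let $y\in|w|$. Its orbit meets every $Z_\alpha$ involved in $w$. Hence it meets some $Z_\gamma$ with $Y_\gamma\precsim Y_\alpha$ for all those $\alpha$. For a slice $c$ with source in $Z_\gamma$ and range in one of those $Z_\alpha$, put
$$M_c=\psi_\alpha(1_{c\hat e^{-1}})S_{\hat e},\qquad e:\gamma\to\alpha .$$
By (5.2.6) this is independent of $e$. Moreover $xM_c=M_{|x|c}$ for each letter $x$ of $w$. This is clear for letters of the first kind and follows from (5.2.6) for the second. For the third use $S_{\hat f}M_{\hat f^{-1}c}=P_{\hat f}M_c$.

Choose $c$ with $y\in r(c)\subseteq|w|$. Then $wM_c=M_c$, so $w\pi(r(c))=\pi(r(c))$. The claim follows by compactness. Applying it to $w^*w'$, we see that $|w|=|w'|$ implies $w=w'$.

By directedness, each element of $\mathcal G|_Z$ lies in a slice $a\hat e\hat e'^{-1}a'$, where $a$ and $a'$ each lie over a single $Z_\alpha$. So every slice $b$ of $\mathcal G|_Z$ is a finite disjoint union of slices $|w_i|$. Set $\psi(1_b)=\sum w_i$. Passing to common refinements shows that this is well defined and gives a homomorphism on $C^*(\mathcal G|_Z)$.

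Finally extend $\psi$ to $C^*(\mathcal G|_U)$ by (3.3), using the slices $Z_\alpha$ and $\iota_\alpha$. Properties (i) and (ii) hold by construction, and (iii) follows from (5.2.2). $\square$

A compact unit space has a directed partition with one member. The next lemma will take care of the other case.

**5.3. Lemma.** *Let the unit space of an ample groupoid be partitioned into nonempty compact open sets $Y_i$. Then there are pairwise disjoint nonempty compact open sets $W_j$, each contained in some $Y_i$, such that the $Y_i$ and the $W_j$ together form a directed family.*

*Proof.* We add the $W_j$ one at a time. At each stage, every member $A$ of the current family has a compact open *core* $c(A)\precsim A$, possibly empty, lying in some $Y_i$. The cores are disjoint from one another and from the $W_j$ chosen so far. We maintain the following property.

(5.3.1) *Every orbit meeting a member $A$ meets $c(A')$, for some member $A'\precsim A$.*

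Initially $c(Y_i)=Y_i$. Given a nonempty slice $b$ with $s(b)\subseteq c(A')$ and $r(b)\subseteq c(B')$, for distinct members $A'$ and $B'$, we may make a *move*. It removes $s(b)$ and $r(b)$ from these cores and adds the member $W=r(b)$, with core $s(b)$. Since $W\precsim A'$ and $W\precsim B'$, a move preserves (5.3.1).

Consider members $A,B$ and a compact open set $K$ all of whose orbits meet both. The orbit of $x\in K$ meets cores $c(A')$ and $c(B')$ with $A'\precsim A$ and $B'\precsim B$. If $A'=B'$, this member already serves in (5.1) for all points near $x$. Otherwise some slice $b$ between the two cores has a source meeting the orbits of all points near $x$.

By compactness finitely many such slices suffice. Apply (3.4) to the towers $(s(b),b)$, and make the resulting moves. Now every orbit through $K$ meets a member which is $\precsim A$ and $\precsim B$.

Only countably many triples $(A,B,K)$ arise, so they may all be treated in turn. $\square$

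**5.4. Theorem.** *Let $\mathcal G$ be an ample groupoid with unit space $X$. Suppose that either*

(i) *$X$ is compact and every orbit has at least four points, or*

(ii) *every orbit has at least eight points.*

*Then $C^*(\mathcal G)\cong\mathcal O(\Gamma)$ for a countable semigroupoid $\Gamma$ all of whose elements are monic. The isomorphism carries each $S_f$ to the indicator function of a slice.*

*Proof.* Let $m=4$ in case (i) and $m=8$ in case (ii). We first construct a locally finite family of $m$-towers with disjoint levels which meets every orbit.

Exhaust $X$ by compact open sets $L_n$, and put $K_0=\varnothing$. The points of $L_n$ whose orbits miss the open set $K_{n-1}$ form a compact set. Cover it by the sources of finitely many $m$-towers with levels outside $K_{n-1}$, and apply (3.4). Let $K_n$ be the compact open union of $K_{n-1}$, $L_n$ and the new levels. By induction, every orbit meeting $K_n$ meets a tower.

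The union $U_0$ of all levels is clopen, and so is the union $Y$ of the first levels. The towers identify $\mathcal G|_{U_0}$ with $\mathcal G|_Y\times\mathcal R_m$.

*Case* (i). Here $Y$ is compact. Take $U=U_0$ and $\mathcal H=\mathcal G|_Y$, with the partition $\{Y\}$. Partition $X\setminus U_0$ into the sources of slices $t_j$ with ranges in $Y\times\{1\}$. These and the basic slices form an admissible set $\mathcal C$.

Take $\psi$ from (5.2). By (5.2.iii), Lemma (3.3) applies to the $t_j$, the slice $\iota$ and the set $Y\times\{1,2,3\}$, and it produces a left inverse for $\Phi$. The range of $\Phi$ contains the $1_{t_j}$ and, by (5.2.ii), the indicator functions of all slices of $\mathcal G|_U$. So $\Phi$ is onto.

*Case* (ii). Write $\mathcal R_8=\mathcal R_2\times\mathcal R_4$. Partition $Y$ into compact open sets $Y_i$, and take $W_j$ from (5.3). Let $\mathcal H$ be the restriction of $\mathcal G|_Y\times\mathcal R_2$ to the union of the sets $Y_i\times\{1\}$ and $W_j\times\{2\}$. These sets form a directed partition. Let $U$ be the unit space of $\mathcal H\times\mathcal R_4$.

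To the basic slices add the obvious slices
$$Y_i\times\{2\}\times\{1,2,3\}\to Y_i\times\{1\}\times\{1,2,3\},\qquad Y_i\times\{2\}\times\{0\}\to Y_i\times\{1\}\times\{1\}.$$
Add also slices whose sources partition $X\setminus U_0$, each with range in some $Y_i\times\{1\}\times\{1\}$. The resulting set is admissible.

Apply (3.3) to the added slices, together with those $Z_\alpha$ and $\iota_\alpha$ which belong to the sets $Y_i\times\{1\}$. The condition on final projections follows from (2.4) and (5.2.iii). For the other condition, $U\cap s(t)$ is a union of sets $V$ of the form $Z_\alpha$ or $Y_\alpha\times\{0\}$, and each $tV$ is a product of basic slices. Hence $S_t\psi(1_V)=S_{tV}=\psi(1_{tV})$. We conclude as in case (i). $\square$

An orbit with $n$ points yields an $n$-dimensional representation. Moreover $M_n(\mathbb C)=\mathcal O(\mathcal R_n)$. We therefore have:

**5.5. Corollary.** *Let $A$ be the full C\*-algebra of an ample groupoid. Put $m=4$ if the unit space is compact, and $m=8$ otherwise. Then $M_n(A)$ is a semigroupoid algebra for every $n\ge m$. So is $A$ itself, if it is simple or has no nonzero representation of dimension less than $m$.*

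This applies to Spielberg's Cuntz–Krieger algebra of any countable left cancellative category [13], [14], and so to arbitrary $k$-graphs.

## 6. Representations of small dimension

We now look for obstructions, so $\Gamma$ will be a completely arbitrary semigroupoid.

Let $T$ be a representation of $\Gamma$ on a finite-dimensional space $V$. For $\tau\subseteq\Gamma$, let $V_\tau$ consist of the vectors fixed by $T_f^*T_f$ for $f\in\tau$, and killed by it for $f\notin\tau$. Then $V=\bigoplus V_\tau$, and we call $\tau$ a *type* of $T$ if $V_\tau\ne0$. Put $\tau(f)=\{h:hf\text{ is defined}\}$. By (2.1.i–ii),
$$T_f\ \text{ maps }\bigoplus_{\tau\ni f}V_\tau\ \text{ isometrically into }V_{\tau(f)},$$
and it kills the other summands.

Let $\mathcal D$ be the unital commutative algebra generated by the universal $P_f$ and $Q_f$. Apart from the rules for $S_fS_g$, the relations in (2.1) involve only $\mathcal D$. So a family obeying those rules is a tight representation as soon as its initial and final projections are given by a unital representation of $\mathcal D$.

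**6.1. Theorem.** *Let $Y$ be the compact ordinal space $[0,\omega^3]$. Then $M_3(C(Y))=C^*(Y\times\mathcal R_3)$ is not a semigroupoid algebra. Hence the number four in (5.4.i) is optimal.*

*Proof.* Suppose that $M_3(C(Y))=\mathcal O(\Gamma)$, and let $\pi_y$ be evaluation at $y$.

If $\pi_y$ had only one type, each $\pi_y(S_f)$ would be zero or unitary. Then $f\mapsto\|\pi_y(S_f)\|$ would define a character, which is impossible. So the type spaces are either three lines, or a line and a plane.

In the second case, each nonzero $\pi_y(S_f)$ maps the line onto itself, the line into the plane, or the plane onto itself. The images of the line in the plane are equal or orthogonal, because final projections commute. They are permuted by the maps of the plane, and by irreducibility there are two of them.

In either case $\pi_y(\mathcal D)$ is maximal abelian. In a basis diagonalizing it, each $\pi_y(S_f)$ is a partial permutation matrix with unimodular weights.

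Let $\nu(y)\in\{1,2,3\}$ be the rank of $\bigvee_f\pi_y(P_f)$. We shall prove that there is no sequence $y_m\to y_\infty$ with $y_m\neq y_\infty$ and $\nu(y_m)\le\nu(y_\infty)$. It will follow that $\nu\le3-j$ on the $j$-th derived set of $Y$. This is absurd, since the third derived set is nonempty.

Suppose that such a sequence exists, and write $\pi_m=\pi_{y_m}$. We freely discard finitely many terms. Lift the minimal projections of $\pi_\infty(\mathcal D)$ to orthogonal projections in $\mathcal D$. After conjugating by unitaries tending to $1$, we may assume that every $\pi_m(\mathcal D)$ is the diagonal algebra. Let $\theta_m(f)$ be the partial permutation of $\{1,2,3\}$ underlying $\pi_m(S_f)$.

Let $I$ be the union of the ranges of all $\theta_\infty(f)$. Choose a finite set $E\subseteq\Gamma$ such that $\theta_\infty(E)$ connects the three indices and has ranges covering $I$. We may assume that $\theta_m=\theta_\infty$ on $E$. Since $\nu(y_m)\le\nu(y_\infty)$, every $\theta_m(f)$ has range in $I$.

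A *cocycle* for $\theta_m$ is a family $c(f,i)\in\mathbb T$, for $i\in\operatorname{dom}\theta_m(f)$, such that
$$c(fg,i)=c(f,\theta_m(g)i)\,c(g,i).$$
Multiplying the weights of $\pi_m$ by a cocycle gives an irreducible tight representation. Two of these are equivalent exactly when the cocycles differ by a *coboundary*, that is, by conjugation with a diagonal unitary.

Since $Y$ is countable, the compact group of cocycles modulo coboundaries is countable, and hence finite. Thus the coboundaries form an open subgroup. Also, only finitely many cocycles are trivial on $E$, because a coboundary trivial on $E$ is trivial.

We claim that $\operatorname{dom}\theta_m(f)$ is independent of $m\le\infty$. If $i\in I$, choose $g\in E$ with $i$ in the range of $\theta_\infty(g)$. Then $i\in\operatorname{dom}\theta_m(f)$ if and only if $fg$ is defined.

If $i\notin I$, fix $m'$ and $z\in\mathbb T$. Put $c(f,j)=z$ when $j=i\notin\operatorname{dom}\theta_{m'}(f)$, and $c(f,j)=1$ otherwise. This is a cocycle for $\theta_m$, because $Q_{fg}=Q_g$ and $i$ lies in no range. It is trivial on $E$, so it cannot depend on $z$. Hence $i\in\operatorname{dom}\theta_m(f)$ implies $i\in\operatorname{dom}\theta_{m'}(f)$, proving the claim.

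Each index therefore has the same type for all $m$. If the three types are distinct, then $\theta_m=\theta_\infty$. Otherwise say that $2$ and $3$ share a type. Then $\theta_m(f)$ is either $\theta_\infty(f)$ or $(2\,3)\theta_\infty(f)$. Put $c_m(f,i)=1$ if $\theta_m(f)=\theta_\infty(f)$, and $c_m(f,i)=-1$ if not. As the permutations of $\{2,3\}$ commute, $c_m$ is a cocycle for $\theta_\infty$. It is trivial on $E$ and tends to $1$, so it is eventually trivial.

Thus $\theta_m=\theta_\infty$ for large $m$, and $\pi_m$ is obtained from $\pi_\infty$ by cocycles tending to $1$. These are eventually coboundaries, contradicting $y_m\ne y_\infty$. $\square$

## 7. A higher-rank graph with no semigroupoid

We shall now show that (4.2) fails for $n=1$. Let $\Sigma$ be the $2$-graph with vertices $v,w,t,t'$ and the following edges.

- Blue edges: loops $a,b,b'$ at $v,t,t'$ respectively, an edge $e$ from $w$ to $v$, and an edge $c$ from $t'$ to $t$.
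- Red edges: loops $\ell,\ell'$ at $t,t'$ respectively, an edge $f_0$ from $t$ to $v$, and edges $f_1,f_2,\dots$ from $t'$ to $v$.

The factorization rules are
$$b\ell=\ell b,\quad b'\ell'=\ell'b',\quad c\ell'=\ell c,\quad af_0=f_0b,\quad af_1=f_0c,\quad af_{n+1}=f_nb'\ \ (n\ge1).$$
Let $\Sigma'$ be the pullback $3$-graph [10], consisting of the pairs $(\lambda,(i,j,l))$ with $d(\lambda)=(i,j+l)$.

Both graphs are finitely aligned. Indeed $w,t,t'$ receive finitely many paths of each degree, and the only paths with source $v$ are the powers of $a$.

The boundary path space is the closure of the set of maximal paths [13: Section 7]. It has the same description for both graphs. Let $y$ and $p$ be the paths, infinite in every colour, formed by the loops at $t'$ and at $t$ respectively. Let $x=aaa\cdots$. The orbits are
$$\{x\},\qquad\{p,f_0p\},\qquad O_1=\{w,a^ne\},\qquad O_2=\{y,\,b^ncy,\,f_0b^ncy,\,f_{n+1}y\},$$
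where $n\ge0$. The last three consist of the maximal paths. The points of $O_1\cup O_2$ are isolated, while $a^ne\to x$, $f_ny\to x$ and $b^ncy\to p$. The isotropy at $x$ is $\mathbb Z$. At $p$ it is $\mathbb Z^2$ for $\Sigma$ and $\mathbb Z^3$ for $\Sigma'$.

Put $B=C^*(\Sigma)$ and $B'=C^*(\Sigma')$. Restriction to the two finite orbits gives surjections
$$\pi_0\oplus\pi_1:B\to C(\mathbb T)\oplus M_2(C(\mathbb T^2)),\qquad\pi'_0\oplus\pi'_1:B'\to C(\mathbb T)\oplus M_2(C(\mathbb T^3)).$$
Their kernels correspond to $O_1\cup O_2$. They are stable, so every finite-dimensional representation kills them.

**7.1. Lemma.** *If $s\in M_m(B)$ is an isometry with $\pi_1(s)=1$, then $\det\pi_0(s)$ has winding number zero. The same holds for $B'$.*

*Proof.* Put $q=s_v-s_{f_0}s_{f_0}^*$ and $u=qs_a+1-q$. Then $\pi_0(u)$ is the coordinate function and $\pi_1(u)=1$.

In the natural representations on $\ell^2(O_1)$ and $\ell^2(O_2)$, the kernel of $\pi_0\oplus\pi_1$ acts by compact operators. The element $u$ shifts the points $a^ne$ forwards, shifts the points $f_{n+1}y$ backwards, and fixes all other points. So its Fredholm indices in these representations are $-1$ and $1$.

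If the winding number in question is $N$, then $s$ has the class of $u^N$ in $K_1$ of the quotient. Its indices are therefore $-N$ and $N$. An isometry cannot have positive index, so $N=0$. $\square$

**7.2. Theorem.** *The C\*-algebra of the finitely aligned $5$-graph $\Sigma\times\Sigma'$ is not isomorphic to $\mathcal O(\Gamma)$ for any semigroupoid $\Gamma$.*

*Proof.* Maximal paths of a product are pairs of maximal paths. So the groupoid is a product, and the algebra is $A=B\otimes B'$. Its finite-dimensional irreducible representations form four families $\pi_{ij}=\pi_i\otimes\pi'_j$:

| family | $\pi_{00}$ | $\pi_{10}$ | $\pi_{01}$ | $\pi_{11}$ |
|---|---|---|---|---|
| dimension | $1$ | $2$ | $2$ | $4$ |
| parameter space | $\mathbb T^2$ | $\mathbb T^3$ | $\mathbb T^4$ | $\mathbb T^5$ |

Suppose that $A=\mathcal O(\Gamma)$. We shall produce an irreducible representation of dimension three. By connectedness, the types and the dimensions of their spaces are constant in each family.

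Call $f$ a *loop at $\tau$* if $f\in\tau=\tau(f)$. Then $\tilde S_f=S_f+1-Q_f$ is an isometry, and it is sent to $1$ by any representation of which $\tau$ is not a type. So (7.1) gives the following statement, as well as the one with the two factors interchanged.

(7.2.1) *If $f$ is a loop at $\tau$, and $\tau$ is not a type of $\pi_{1j}$, then $\det\pi_{0j}(\tilde S_f)$ has winding number zero in the variable of $\pi_0$.*

We also use the standard fact that a compact abelian group homeomorphic to a torus is a torus, whose dual is the group of homotopy classes of its maps into $\mathbb T$.

**Step 1.** Let $\tau_0$ be the type of $\pi_{00}$. It is a semigroup consisting of loops at $\tau_0$. Every unitary representation of this semigroup, extended by zero, is a tight representation of $\Gamma$. In particular the character space $\mathbb T^2$ is homeomorphic to the group $\Omega_0=\operatorname{Hom}(\tau_0,\mathbb T)$.

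The functions $\pi_{00}(S_f)$, for $f\in\tau_0$, generate the dual of $\Omega_0$. So in each variable one of them has nonzero winding number. By (7.2.1), $\tau_0$ is a type of both $\pi_{10}$ and $\pi_{01}$.

**Step 2.** Suppose that $\tau_0$ is the only type of one of these two families. Its members $\rho_z$ are then irreducible unitary representations of $\tau_0$. The representations $\rho_z\otimes\overline{\rho_{z_0}}$ of $A$ depend continuously on $z$, so the rank of the unit of the summand $C(\mathbb T^2)$ is constant in them. It is nonzero for $z=z_0$.

By Schur's lemma, every $\rho_z$ is therefore equivalent to $\omega\rho_{z_0}$ for some $\omega\in\Omega_0$. But a two-dimensional torus cannot act transitively on a torus of larger dimension.

Thus $\pi_{10}$ has a second type $\tau_1$, and $\pi_{01}$ has a second type $\tau_2$, all type spaces being lines. For $i=1,2$, the set $\tau_i$ is disjoint from $\tau_0$. Each $f\in\tau_i$ is either a loop at $\tau_i$ or a *link*, meaning that $\tau(f)=\tau_0$. By irreducibility there is a link $g_i\in\tau_i$. We record the following.

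(7.2.2) *A finite-dimensional representation of $\Gamma$ whose types are among $\tau_0,\tau_1,\tau_2$ is tight.*

Indeed, the inequality $\le$ in (2.1.1) always holds. The right side projects onto the sum of the $V_{\tau_i}$ with $F\subseteq\tau_i$ and $G\cap\tau_i=\varnothing$. For such an $i$, tightness of $\pi_{00}$, $\pi_{10}$ or $\pi_{01}$, respectively, shows that $H$ contains a loop at $\tau_i$. This loop maps $V_{\tau_i}$ isometrically into itself, and hence onto itself.

**Step 3.** Let $\Omega_1$ be the compact group of multiplicative maps $\omega:\tau_0\cup\tau_1\to\mathbb T$ with $\omega(g_1)=1$. Sending $f$ to $\omega(f)$ times the appropriate matrix unit identifies $\Omega_1$ with the space of classes of two-dimensional irreducible representations having types $\tau_0,\tau_1$. The components of a group are homeomorphic, whereas $\mathbb T^3$ and $\mathbb T^4$ are not. Hence $\tau_1\ne\tau_2$, and $\Omega_1$ is the parameter space of $\pi_{10}$.

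Suppose that $\tau_1$ is not a type of $\pi_{11}$, or that there are no loops at $\tau_1$. By (7.2.1), the evaluations at the loops at $\tau_1$ generate a subgroup of infinite index in the dual of $\Omega_1$. So some $\omega\in\Omega_1$ of order two is trivial on all these loops. On a space with orthonormal basis $\delta,\delta_1,\delta_{-1}$ define
$$\begin{aligned}
T_f\delta&=\delta&&\text{for loops at }\tau_1,\\
T_f\delta&=\delta_{\omega(f)}&&\text{for links in }\tau_1,\\
T_f\delta_\epsilon&=\delta_{\omega(f)\epsilon}&&\text{for } f\in\tau_0,
\end{aligned}$$
all other values being zero.

This is a representation. For (2.1.iii), note that elements with overlapping ranges here have the same nonzero final projection in $\pi_{10}$, so they intersect. It is tight by (7.2.2). It is irreducible because $\omega$ takes both values on links: if $\omega(f)=-1$ with $f\in\tau_0$, use the link $fg_1$. This contradicts the table.

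Therefore $\tau_1$ is a type of $\pi_{11}$, and there is a loop $m_1$ at $\tau_1$. Likewise $\tau_2$ is a type of $\pi_{11}$, and there is a loop $m_2$ at $\tau_2$.

**Step 4.** Work in one member of $\pi_{11}$, and write $V_i=V_{\tau_i}$. The links embed $V_1$ and $V_2$ in $V_0$. Hence $V_1$ and $V_2$ are lines, and $\dim V_0\le2$.

The lines $S_fV_i$, for links $f\in\tau_i$ and $i=1,2$, are pairwise equal or orthogonal. This is clear if $\dim V_0=1$. Otherwise there are no further types, and $m_i$ belongs to $\tau_i$ alone. Then $S_fV_i$ is the range of $P_{fm_i}$, and these projections commute.

Let $L_i$ be the span of the lines $S_fV_i$, for links $f\in\tau_i$. The space $V_i\oplus L_i$ is invariant under all $S_f$. If $L_1\perp L_2$, the representation would be reducible. So either some $L_i$ is a plane, or $L_1=L_2$ is a line. Accordingly put
$$K=V_i\oplus L_i\qquad\text{or}\qquad K=V_1\oplus V_2\oplus L_1.$$

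The three-dimensional space $K$ is invariant under all $S_f$ and $Q_f$. The operators $T_f=S_f|_K$ are partial isometries with initial projections $Q_f|_K$. Their final projections are diagonal for the three lines making up $K$, and are dominated by the $P_f$. So $T$ is a representation, and it is tight by (7.2.2). The links provide matrix units connecting the three lines, so $T$ is irreducible. This again contradicts the table. $\square$

## 8. Real structures

In this last section we allow elements which are not monic. Let $R$ be a unital real C\*-algebra. Let $O^0$ and $K^0$ be the identity components of the unitary groups of $R$ and $M_3(R)$, and put $O=\pm O^0$ and $K=\pm K^0$. Then $K$ contains the scalar group $\mathrm O(3)$, as well as the group $M$ of monomial matrices with nonzero entries in $O$.

**8.1. Lemma.** *Let $\sigma$ and $\rho$ be unitary representations of the abstract groups $O$ and $K$ on Hilbert spaces $\mathfrak H$ and $\mathfrak H^3$. Suppose that $\rho$ is given on $M$ by applying $\sigma$ to each nonzero entry. Then there is a unital real \*-homomorphism $L:R\to B(\mathfrak H)$ such that $\rho(u)=(L(u_{ij}))$ for all $u\in K$.*

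*Proof.* The operator $\rho(-1)$ commutes with $\rho(K)$. On its fixed space $\operatorname{diag}(-1,1,1)$ acts trivially. Hence so does its conjugate, the matrix exchanging two coordinates. That space is therefore zero, so $\sigma(-1)=-1$.

For a unit vector $\xi\in\mathbb R^3$ write $\rho(1-2\xi\xi^*)=1-2\mu(\xi)$. By conjugation, the projections $\mu(\xi)$ add up to $1$ over every orthonormal basis. Gleason's theorem [8] states that a nonnegative function on the unit sphere of $\mathbb R^3$, with the same sum over all orthonormal bases, is a quadratic form. It applies to each function $\langle\mu(\xi)\eta,\eta\rangle$. Since $\mu(\xi)=\xi\xi^*$ for $\xi=e_i$ and $\xi=(e_i-e_j)/\sqrt2$, the same holds for all $\xi$. Thus $\rho(g)=g$ for $g\in\mathrm O(3)$.

Call a unitary near $1$ an *$i$-corner* if its $i$-th row and column are those of the identity. We claim that its image under $\rho$ has the same $i$-th row and column. It is enough to take $i=1$. Since $\rho(1\oplus w)$ commutes with $\operatorname{diag}(-1,1,1)$, it is block diagonal. Its first entry $\chi(w)$ is multiplicative in $w$, and trivial on diagonal matrices with entries in $O$.

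Put $d=\operatorname{diag}(1,-1)$ and $x=\frac12\log(wdw^*d)$. Then $dxd=-x$, and $e^{-x}w$ commutes with $d$, so it is diagonal. Since $e^x=e^{x/2}de^{-x/2}d$, we get $\chi(w)=1$, as claimed.

We need an elementary fact.

(8.1.1) *If $\eta,\eta'\in R^2$ are columns near $(0,1)$ with $\eta^*\eta=\eta'^*\eta'$, then $w\eta=\eta'$ for some unitary $w$ near $1$.*

To see this, normalize the columns to isometries $\zeta,\zeta'$, and take the unitary part of $\zeta'\zeta^*+(1-\zeta'\zeta'^*)(1-\zeta\zeta^*)$.

Let $u,u'$ be near $1$, with $u_{13}=u'_{13}$. By (8.1.1), $u'=wuw'$ for a $1$-corner $w$ and a $3$-corner $w'$. Hence $\rho(u)_{13}=\rho(u')_{13}$. Conjugating by permutations, we find a function $\phi$ such that
$$\rho(u)_{ij}=\phi(u_{ij})\qquad(i\ne j,\ u\text{ near }1).$$

Every small column $\eta=(a,b)$ occurs in a unitary near $1$, namely
$$\begin{pmatrix}(1-\eta\eta^*)^{1/2}&\eta\\-\eta^*&(1-\eta^*\eta)^{1/2}\end{pmatrix}.$$
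Conjugating by a scalar rotation of the first two coordinates gives
$$\phi(a\cos\theta+b\sin\theta)=\phi(a)\cos\theta+\phi(b)\sin\theta.$$
So $\phi$ agrees near $0$ with a real linear map $L$.

Scalar rotations show that $L(1)=1$, and $\rho(u^*)=\rho(u)^*$ shows that $L$ preserves adjoints. Take a $3$-corner $u$ with $u_{12}=a$ and a $1$-corner $u'$ with $u'_{23}=b$. Comparing the $(1,3)$ entries of $\rho(uu')$ and $\rho(u)\rho(u')$ yields $L(ab)=L(a)L(b)$.

For $u$ near $1$, the matrix $\rho(u)-(L(u_{ij}))$ is diagonal, and so are all its conjugates under $\mathrm O(3)$. Its diagonal entries are therefore equal. If $u$ is a corner, one of them is zero, so the matrix vanishes. Finally, two applications of (8.1.1) to the third column show that every unitary near $1$ is a product of three corners. Such unitaries and $-1$ generate $K$. $\square$

**8.2. Theorem.** *If $A$ is the complexification of a unital real C\*-algebra $R$, then $M_n(A)$ is a semigroupoid algebra for every $n\ge7$.*

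*Proof.* Let $\mathcal C$ be the category with objects $V,B,U$, of sizes $1,3,3$, whose morphisms are the following matrices:
$$V\to V:\ O,\qquad V\to B:\ \{e_io:o\in O\},\qquad B\to B:\ M,\qquad U\to U:\ K,\qquad U\to B:\ K.$$
For $n>7$ add $n-7$ objects of size one. Each has only its identity endomorphism, and the same morphisms into $V$ and $B$ as $V$ has.

We define an action on a disjoint union of sets, one for each object. An object of size one gets a single point. Put $X_B=\{1,2,3\}$, with $M$ permuting it and $e_io$ having range $\{i\}$. Put $X_U=K$, with $K$ acting by translation. Since $M$ acts freely on $K$, there is an $M$-equivariant map $j:K\to X_B$, which is necessarily onto. Let $k:U\to B$ act by $x\mapsto j(kx)$.

Let $\Gamma=\Gamma(\mathcal C,X)$. Every morphism other than the $e_io$ acts surjectively and is a unitary matrix. So by (2.3), placing the morphisms in the corresponding blocks defines a homomorphism $\Phi:\mathcal O(\Gamma)\to M_n(A)$. It is onto, since $K$ generates $M_3(A)$.

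Represent $\mathcal O(\Gamma)$ faithfully, and let $\mathfrak H$ be the range of $S_V$. By (2.4), the $S_{e_i}$ identify the range of $S_B$ with $\mathfrak H^3$. The morphism $1:U\to B$ then does the same for $S_U$, and the space of each added object is identified with $\mathfrak H$ in the same way. The endomorphisms of $V$ and $U$ now give $\sigma$ and $\rho$ as in (8.1). The complexification of $L$, applied to each entry, is a left inverse for $\Phi$. $\square$

**8.3. Theorem.** *For a $\sigma$-unital C\*-algebra $A$ the following are equivalent:*

(i) *$A$ is Morita equivalent to a semigroupoid algebra;*

(ii) *$A$ is Morita equivalent to the complexification of a real C\*-algebra having an increasing sequence of projections as an approximate unit.*

*Proof.* Assume (i). The universal family $S_f$ is also a tight representation in the conjugate algebra. So $\mathcal O(\Gamma)$ has an involutive conjugate-linear automorphism fixing each $S_f$, and it is the complexification of the fixed point algebra $R$.

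The projections $Q_f\in R$ generate $\mathcal O(\Gamma)$ as a closed ideal. Its spectrum is that of $A$, hence $\sigma$-compact, so countably many $Q_{f_i}$ suffice. The compact operators on the real Hilbert module $\bigoplus_iQ_{f_i}R$ then form an algebra as in (ii).

Conversely, let $R$ have the approximate unit $(p_m)$. By (8.2) we may assume that the $p_m$ are nonzero and strictly increasing. Let $A_m$ be the complexification of $p_mRp_m$. Let $\mathcal C_m$ be the category built from $p_mRp_m$ in (8.2), with objects $V_m,B_m,U_m$ and groups $K_m^0\subseteq K_m$. Regard its objects as the modules $p_mR$, $p_mR^3$ and $p_mR^3$.

Join these categories by new objects $W_m=p_{m+1}R^3$ and $C_m=(p_{m+1}-p_m)R^3$. The new morphisms are the identity of $C_m$, the inclusion $C_m\to W_m$, and
$$W_m\to W_m:\ \{k\oplus1:k\in K_m^0\},\qquad U_m\to W_m:\ K_m,\qquad U_{m+1}\to W_m:\ K_{m+1}.$$

For the action, replace $X_{U_m}$ by $K_m\times\{1,2\}$. The endomorphisms of $U_m$ fix the second coordinate, and the morphisms into $B_m$ ignore it. Let $X_{C_m}$ be a point, and let $X_{W_m}=\{1,2\}$, with endomorphisms acting trivially. Morphisms into $W_m$ send $X_{U_m}$ to $1$, send $X_{C_m}$ to $2$, and project $X_{U_{m+1}}$ onto its second coordinate.

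As before we get a semigroupoid $\Gamma$ and a homomorphism $\Phi$ from $\mathcal O(\Gamma)$ onto the compact operators on the complexified direct sum of all these modules. That algebra is Morita equivalent to $R\otimes\mathbb C$, so it remains to find a left inverse for $\Phi$.

The proof of (8.2) gives homomorphisms $L_m:M_3(A_m)\to\mathcal O(\Gamma)$ with $L_m(k)=S_k$ for endomorphisms $k$ of $U_m$. By (2.4), the morphism $1:U_{m+1}\to W_m$ identifies the spaces of these two objects. The space of $W_m$ is also the orthogonal sum of the images of those of $U_m$ and $C_m$. Let $I_m$ be the resulting isometry from the space of $U_m$ into that of $U_{m+1}$. Computing $S_{k\oplus1}$ in both descriptions gives
$$L_{m+1}(k-p_m)=I_mL_m(k-p_m)I_m^*\qquad(k\in K_m^0).$$
The elements $k-p_m$ generate $M_3(A_m)$. Hence $L_{m+1}(x)=I_mL_m(x)I_m^*$ for all $x\in M_3(A_m)$.

For each object $Y$ and all large $m$, these identifications give an isometry $T_Y$ from the space of $Y$ into that of $U_m$. Its final projection is the image under $L_m$ of the projection onto the module $Y$, the objects $V_l$ being placed in the first coordinate. For a matrix $x$ from $Y'$ to $Y$, the element $T_Y^*L_m(x)T_{Y'}$ is independent of $m$. This formula defines a homomorphism sending each $\Phi(S_f)$ to $S_f$. $\square$
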